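\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{rems}[rem]{Remarks}

\newcommand{\mc}{\mathcal}
\newcommand{\OO}{\mathcal O}
\newcommand{\KK}{\mathbb K}
\newcommand{\ot}{\otimes}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\id}{{\rm id}}

\begin{document}

\title[Arc algebras and resolutions for $p$-cores]{Arc algebras and resolutions of induced modules labelled by $p$-cores for the symplectic and general linear group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a symplectic group in characteristic $p>2$ or a general linear group in characteristic $p>0$. Tange resolved induced $G$-modules by tilting and by injective modules, with Kazhdan-Lusztig multiplicities, when all hook lengths involved are less than $p$. We assume only that $p$ divides none of these hook lengths, and we determine the truncated category below a given weight. It is the module category of a tensor product of truncated Khovanov arc algebras, of type $D$ for the symplectic group and of type $A$ for the general linear group. Tange's resolutions and Kazhdan-Lusztig theory follow for every finite saturated set of $p$-cores. The Kazhdan-Lusztig theory can fail once hooks of length $p$ are allowed.
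\end{abstract}

\maketitle

\section*{Introduction}
Let $k$ be an algebraically closed field of characteristic $p>0$ and let $G$ be $\Sp_n$, with $p>2$, or $\GL_n$. The dominant weights of $G$ are labelled by partitions or by pairs of partitions. When all hook lengths are less than $p$, Li and Tange \cite{LT} and Tange \cite{T1} computed the decomposition numbers and the tilting characters. Under the same hypothesis Tange \cite{T2} constructed tilting and injective resolutions of the induced modules. Their multiplicities are the coefficients of products of two parabolic Kazhdan-Lusztig polynomials, and he deduced that his truncated categories have a Kazhdan-Lusztig theory in the sense of \cite{CPS}.

We weaken the hypothesis of these theorems and strengthen their conclusion. Let $\Lambda(\lambda)$ be the smallest set of dominant weights which contains $\lambda$ and is closed under taking composition factors of induced modules. Assume that $p$ \emph{divides} no hook length of a partition occurring in $\Lambda(\lambda)$. Our main result, Theorem~\ref{thm.main}, is an equivalence of highest weight categories
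$$\mc C_{\Lambda(\lambda)}\simeq{\rm mod}\Big(\bigotimes_l K(\eta^l)\Big).$$
Here the $\eta^l$ are $(\land,\vee)$-sequences read off from the abacus of $\lambda$, and $K(\eta)$ is a truncated arc algebra. For the tilting modules we prove this over the Witt vectors of $k$. For fixed $p$ the hook lengths allowed are unbounded, and for large $p$ the number of tensor factors can be arbitrarily large. The categories of \cite{T2} are special cases with at most two factors. Most of the work concerns the symplectic group.

In characteristic $0$, arc algebras describe the walled Brauer algebra \cite{BS} and the Brauer algebra \cite{ES}, and the corresponding resolutions are due to Cox and De Visscher \cite{CdV}. Minimal tilting resolutions for quantum groups were determined by Gruber \cite{Gr}. In characteristic $p$, Riche and Williamson \cite{RW2} describe all tilting modules by parity sheaves on affine flag varieties. We do not use that description. Instead we let Hecke categories of small \emph{finite} Weyl groups act, and adapt the argument of \cite[Sect~5]{RW1}.

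In Section~\ref{s.prelim} we describe the weights which satisfy our hypothesis and construct the translation functors. In Section~\ref{s.arc} we recall the arc algebras, in the form of antispherical Hecke categories, and give a criterion to recognise them. Section~\ref{s.equiv} contains the proof of the equivalence. For $\Sp_n$ a sequence may have a ``tail'', which does not occur in \cite{T2}, and we treat the tail separately, one arrow at a time. In Section~\ref{s.res} we deduce the resolutions and discuss the hypothesis.

\section{Preliminaries}\label{s.prelim}
\subsection{Truncated categories and lattices}
As in \cite{T2}, $L(\lambda)$, $\Delta(\lambda)$, $\nabla(\lambda)$ and $T(\lambda)$ denote the irreducible, Weyl, induced and indecomposable tilting modules, $\chi(\lambda)$ is the Weyl character and $V$ is the natural module. We take $\rho=(n,\ldots,1)$ for $\GL_n$ and $\rho=(n/2,\ldots,1)$ for $\Sp_n$. A dominant weight is a \emph{core} if no hook length of its partition (for $\GL_n$, of either of its two partitions) is divisible by $p$.

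Let $\preceq$ be the partial order generated by the relations $\mu\preceq\lambda$ for $[\nabla(\lambda):L(\mu)]\ne0$. An ideal for this order is called \emph{saturated}, and $\Lambda(\lambda)=\{\mu\,|\,\mu\preceq\lambda\}$. For $\Lambda$ finite and saturated, $\mc C_\Lambda$ is the category of finite dimensional modules with composition factors $L(\mu)$, $\mu\in\Lambda$. It is a highest weight category whose standard, costandard and tilting objects and $\Ext$ groups are those of $G$; compare \cite[Prop~3.1]{LT}. Its indecomposable injectives are denoted by $I_\Lambda(\mu)$.

Let $\OO$ be the ring of Witt vectors of $k$ and $\KK$ its field of fractions. A \emph{lattice} is a $G_\OO$-module which is free of finite rank. Its \emph{constituents} are the highest weights of its simple summands over $\KK$. Weyl, induced and tilting modules lift to lattices \cite[II.B, II.E]{Jan}. Until Theorem~\ref{thm.main} we work with these lifts, and $\mc T_\Lambda$ denotes the category of tilting lattices with constituents in $\Lambda$. We use the following facts freely.
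\begin{itemize}
\item Identities between maps of lattices can be checked over $\KK$.
\item A lattice with constituents in the union of two disjoint saturated sets splits accordingly.
\item $\Hom(X,Y)$ is exact in both variables when $X$ has a Weyl filtration and $Y$ a good filtration.
\end{itemize}

By Jantzen's sum formula \cite[II.8.19]{Jan}, the cokernel of $\Delta(\lambda)\to\nabla(\lambda)$ has character
$$J(\lambda)=\sum_{\alpha>0}\ \sum_{0<lp<\langle\lambda+\rho,\alpha^\vee\rangle}\nu_p(lp)\,\chi(s_{\alpha,l}\cdot\lambda).$$
So $\preceq$ is also generated by the relations ``$\chi(\mu)$ occurs in $J(\lambda)$''.

\subsection{Cores and $(\land,\vee)$-sequences}
Let $S=S(\lambda)$ be the set of entries of $\lambda+\rho$. For $\Sp_n$ we add their negatives and $0$, and every operation on $S$ is understood to be applied symmetrically. The elements of $S$ are \emph{beads}. For $r\in\mathbb Z/p$ the \emph{runner} $S_r$ is the set of beads of residue $r$. Its \emph{length} $l_r=|S_r|$ depends only on the linkage class of $\lambda$. A nonempty runner has a largest element $\tau_r$, its \emph{top}, and a smallest element $\beta_r$.

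The runners of a core are \emph{unbroken}, that is, $S_r=\{\beta_r,\beta_r+p,\ldots,\tau_r\}$. For $\Sp_n$, a weight is a core if and only if $u-p\in S$ for all beads $u\ge p$.

\begin{defn}
Let $l\ge1$ and let $a,b$ be beads such that $h=a-b-lp>0$ and $a-h,\,b+h\notin S$. Replacing $a,b$ by $a-h,b+h$ is a \emph{move of level $l$}. For $\Sp_n$ we identify the pairs $(a,b)$ and $(-b,-a)$, and we allow $b=-a$ only if $lp/2\in S$.
\end{defn}

The next lemma is a form of the reduced sum formula of \cite{LT,T1}.

\begin{lem}\label{lem.sum}
Assume that the runners of $\lambda$ are unbroken and, for $\Sp_n$, that $\lambda$ is a core. Then $J(\lambda)=\sum\pm\nu_p(lp)\chi(\mu)$, where the sum is over all moves, $l$ is the level and $\mu$ is the result. Different moves have different results.
\end{lem}
\begin{proof}
For $\GL_n$ the moves are just the nonzero terms of $J(\lambda)$. We have $a\not\equiv b$ because the runners are unbroken, so $\mu$ determines $a$, $b$ and $h$.

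For $\Sp_n$ a short root replaces nonzero beads $a,c$, with $a>|c|$ and $a+c>lp$, by $lp-c,lp-a$. If $a\ge lp$, then $a-lp\in S$, so the term vanishes unless $c=a-lp>0$. These exceptional terms cancel the terms of the long roots, which replace $a>lp$ by $2lp-a$. In the remaining terms $0<c<a<lp$. Such a term is nonzero precisely when $lp-a\notin S$ and either $lp-c\notin S$ or $c=lp/2$. These are the moves $(a,-c)$ and $(a,-a)$. The positive beads removed and added determine $a$, $c$ and $l$.
\end{proof}

\begin{defn}
A dominant weight is \emph{admissible} if its runners are unbroken and any two nonempty runners satisfy the following conditions.
\begin{enumerate}[(A)]
\item If $l_r<l_{r'}$, then $\tau_r<\tau_{r'}+p$ and $\beta_r>\beta_{r'}-p$.
\item If $l_r=l_{r'}$, then $\tau_r<\tau_{r'}+2p$. There is one exception: if $G=\Sp_n$, $r'=-r$, and $l_r$ is even or greater than $l_0$, we require only $\tau_r<\tau_{-r}+3p$.
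\end{enumerate}
\end{defn}

For $\Sp_n$ we have $\tau_r+\tau_{-r}=(l_r-1)p$. So (B) gives $\beta_r=-\tau_{-r}<p$, and admissible weights are cores.

\begin{lem}\label{lem.adm}
If $\Lambda(\lambda)$ consists of cores, then $\lambda$ is admissible.
\end{lem}
\begin{proof}
By Lemma~\ref{lem.sum} every move from $\lambda$ must give a core. Suppose that (A) fails, or that (B) fails for a pair other than $(r,-r)$ in the symplectic case. Then there are $r,r'$ such that $\tau_r-\tau_{r'}$ and $\beta_r-\beta_{r'}$ both exceed $p$ and one of them exceeds $2p$. Take $a=\tau_r$, $b=\beta_{r'}$ and $h\equiv r-r'$ with $0<h<p$. This move leaves a bead above a gap on the usual abacus of one of the partitions. So its result is not a core.

Now let $G=\Sp_n$. If $\tau_r-\tau_{-r}>3p$, lower both $\tau_r$ and $\tau_r-p$ by $h\equiv2r$, where $0<h<p$. This leaves a gap at $\tau_{-r}+p$ below the new beads. Finally suppose that $2p<\tau_r-\tau_{-r}<3p$, $l_r$ is odd and $l_r\le l_0$. Then $(l_r-1)p/2\in S$, so there is a move of level $l_r-1$ which takes $\tau_r-p$ to $\tau_{-r}+p$. It leaves a gap below $\tau_r$.
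\end{proof}

A \emph{class} $\Xi$ is the set of all sequences in $\{\land,\vee\}^N$ with a given number of $\land$'s (type $A$, used for $\GL_n$), or with a given parity of that number (type $D$, used for $\Sp_n$). We write $\xi\preceq\eta$ if $\xi$ arises from $\eta$ by repeatedly reversing both arrows of a pair $\vee\land$ or, in type $D$, of a pair $\land\land$. The two arrows need not be adjacent.

Let $s_i$ swap the arrows $i$ and $i+1$. In type $D$ let $s_0$ swap and reverse the first two arrows. These operations generate a Weyl group $W$ of type $A_{N-1}$ or $D_N$. The poset $\Xi$ is $P\backslash W$ with the Bruhat order, where $P$ is the stabiliser of the smallest sequence $\xi_0$. If a simple reflection $s$ moves $\xi$, we write $\{\xi,\xi s\}=\{\xi^-,\xi^+\}$ with $\xi^-\prec\xi^+$, and put $\theta_s\xi=\xi^-+\xi^+$. Otherwise we put $\theta_s\xi=0$. Reversing all arrows gives an order reversing bijection $\dagger:\Xi\to\Xi^\dagger$.

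Let $\lambda$ be admissible and let $l\ge1$ be the length of some runner. Let $\tau^-$ and $\tau^+$ be the smallest and the largest top of a runner of length $l$. The \emph{window} $I_l$ is the set of integers $u$ with $\tau^-+p\le u\le\tau^+$. It may be empty. For $u\in I_l$, condition (A) shows that the runner of residue $u$
\begin{equation}\label{eq.window}
\begin{gathered}
\text{contains $u-lp$ and $u$ if it is longer than $l$,}\\
\text{and lies strictly between them if it is shorter than $l$.}
\end{gathered}
\end{equation}
If it has length $l$, then by (B) it contains exactly one of $u-lp$ and $u$. We then put an arrow at $u$, namely $\land$ if $u\in S$ and $\vee$ otherwise. For $\GL_n$, $\eta^l$ is the sequence of these arrows, read in increasing order of $u$.

For $\Sp_n$ the window is symmetric about $z=lp/2$. We keep only the arrows at $u=z+x$ with $x>0$, and call $x$ the \emph{distance} of the arrow. If $z\in S$, we put an extra arrow at distance $0$, directed so that the number of $\land$'s is even. This defines $\eta^l$. Put $\delta_x=1$ if there is a $\land$ at distance $x$, and $\delta_x=0$ otherwise. The runner of an arrow at $u=z+x$, $x>0$, has top
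\begin{equation}\label{eq.top}
u-p+p(\delta_x-\delta_{p-x}).
\end{equation}
By (B), the number $x_l=\tau^+-z$ is less than $p$, and the distances of any two $\land$'s have sum less than $p$. If $x_l>p/2$, the arrows with distance in $[p-x_l,x_l]$ form the \emph{tail} of $\eta^l$. The tail contains exactly one $\land$. It can exist only if $l$ is even or $l>l_0$.

Reversing the arrow at $u$ exchanges $u$ and $u-lp$, so it shifts a runner by $\pm p$. Reversing the extra arrow has no effect on $S$.

\begin{lem}\label{lem.product}
Let $\lambda$ be admissible. Replace each $\eta^l$ by a sequence $\xi^l$ in its class with at most one $\land$ in the tail. Then the resulting weight $\mu$ is admissible. Its moves of level $l$ are the reversals of a pair $\vee\land$ or, in type $D$, $\land\land$ in $\xi^l$. Hence $\Lambda(\mu)$ is the product of the posets $\{\zeta\,|\,\zeta\preceq\xi^l\}$.
\end{lem}
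\begin{proof}
The tops of the runners of length $l$ stay in $[\tau^-,\tau^+]$, so (A) holds. For $\GL_n$ this also gives (B). For $\Sp_n$, (B) follows from \eqref{eq.top}, since the distances of any two $\land$'s still have sum less than $p$.

Consider a move of level $l$ with $a\in S_r$ and $b\in S_{r'}$. Then $\tau_r>a-h\ge\tau_{r'}+p$, and similarly $\beta_r>\beta_{r'}+p$. So $l_r=l_{r'}$ by (A). If $\tau_r<\tau_{r'}+2p$, then $a=\tau_r$, $b=\beta_{r'}$ and $a-h=\tau_{r'}+p$, whence $l=l_r$. Otherwise $r'=-r$ and $a,-b\in\{\tau_r,\tau_r-p\}$. If $b\ne-a$, then $h<p$, and again $l=l_r$. If $b=-a$, then $l$ is even, $l<l_0$ and $|l-l_r|\le1$, so (B) forces $l=l_r$.

In all cases $a$ and $a-h$ lie in $I_l$, and the move is one of the stated reversals. Conversely, each of these reversals satisfies the definition of a move. Those which involve the extra arrow are the moves with $b=-a$.
\end{proof}

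\begin{rem}
Let $G=\Sp_6$, $p=3$ and $\lambda=(2,1,1)$. The runners are $\{-3,0,3\}$, $\{2,5\}$ and $\{-5,-2\}$. Here $\eta^2=\land\vee\land$, the last two arrows form a tail, and $\Lambda(\lambda)$ is the chain $0\prec(1,1)\prec(2,1,1)$.

If the runners of a weight are unbroken and have their midpoints in $(-3p/4,3p/4)$, then the weight is admissible, whatever the lengths of the runners. This gives examples with arbitrarily long hooks and, for large $p$, with arbitrarily many sequences that are not minimal in their class.
\end{rem}

Let $\nu^-\prec\nu^+$ be admissible weights which differ by a simple reflection acting on the sequence of level $l$, and put $\pi=lp$. No weight lies strictly between them. So there is a highest weight subquotient over $\OO$ with just these two weights. Put
$$B=\{(b^+,b^-)\in\OO^2\,|\,b^+\equiv b^-\bmod\pi\}.$$

\begin{lem}\label{lem.cover}
Let $T$ be a tilting object of this subquotient in which $\nu^+$ occurs once. Then $\nu^-$ occurs in $T$. If it occurs once, then the composite $\nabla(\nu^-)\hookrightarrow T\twoheadrightarrow\Delta(\nu^-)=\nabla(\nu^-)$ is $\pi$ times a unit, and $\End(T)=B$.
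\end{lem}
\begin{proof}
In the subquotient, the cokernel $M$ of $\Delta(\nu^+)\to\nabla(\nu^+)$ has length $\nu_p(\pi)$ by Lemma~\ref{lem.sum}. So does $\Ext^1(\Delta(\nu^-),\Delta(\nu^+))=\Hom(\Delta(\nu^-),M)$. If $\nu^-$ occurs $c$ times in $T$, then the connecting map from $\OO^c$ to this group is onto, because $\Ext^1(\Delta(\nu^-),T)=0$. So $c\ge1$. For $c=1$ its kernel is $\pi\OO$, which is the assertion about the composite. Finally, an endomorphism which kills the constituent $\nu^+$ factors as $T\to\Delta(\nu^-)\to T$.
\end{proof}

\subsection{The translation functors}
The functors below are direct summands of tensoring with tilting lattices. So they are exact and preserve Weyl and good filtrations.

By the linkage principle $-\ot V=\bigoplus_rF_r$. Here $F_r\chi(\nu)$ is the sum over all ways of shifting a bead $u\equiv r$ to a non-bead $u+1$, where $u\ne0$ for $\Sp_n$. The two-sided adjoint $E_r$ shifts beads back. For $\Sp_n$ we have $E_r=F_{-r-1}$. The split Casimir element gives a natural endomorphism $\Omega$ of $-\ot V$. It acts by $u$ plus a constant on the constituent obtained by shifting $u$.

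We say that $F_r$ \emph{involves} the residues $r$ and $r+1$ and, for $\Sp_n$, their negatives. We call $r$ and $r'$ \emph{distant} if $F_r$ and $F_{r'}$ involve no common residue. We call $r$ \emph{ordinary} unless $G=\Sp_n$ and $r\in\{0,-1,(p-1)/2\}$.

\begin{lem}\label{lem.flip}
For distant $r,r'$, the component $F_rF_{r'}\to F_{r'}F_r$ of the flip of $V\ot V$ is an isomorphism. Its mates and the mates of its inverse are isomorphisms. For three pairwise distant residues these maps satisfy the braid relation.
\end{lem}
\begin{proof}
The summand $F_rF_{r'}\oplus F_{r'}F_r$ is determined by its effect on the lengths of the runners. So it is stable under the flip $f$ and, for $\Sp_n$, it is killed by the contraction of $V\ot V$. Thus $\Omega_2f=f\Omega_1+1$ on it, where $\Omega_1$ and $\Omega_2$ belong to the two factors $V$. The off-diagonal part of $f$ is therefore $f+(\Omega_1-\Omega_2)^{-1}$. Its square $1-(\Omega_1-\Omega_2)^{-2}$ is invertible, since $r-r'\not\equiv0,\pm1$.

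The mates are again components of flips, up to invertible power series in the $\Omega$'s. For $\Sp_n$ they are invertible by the same argument. For $\GL_n$ we note that $E_rF_{r'}$ is the whole summand of $-\ot V\ot V^*$ with its effect on the lengths. The braid relation is the component of $f_1f_2f_1=f_2f_1f_2$ which reverses the order of the three residues.
\end{proof}

The next lemma is an equivalence of the kind introduced by Scopes \cite{Sc}. We refer to it as \emph{sliding} an arrow.

\begin{lem}\label{lem.slide}
Let $\lambda$ be admissible. Suppose that there is an arrow at $u\in I_l$ and none at $u-1$, that $u\not\equiv\tau^-$, and that $r=u-1$ is ordinary. Then interchanging the positions $v$ and $v+1$ for all $v\equiv r$ gives an admissible weight $\lambda'$ with the same sequences, and an equivalence $\mc T_{\Lambda(\lambda)}\simeq\mc T_{\Lambda(\lambda')}$ which respects the labelling by sequences.
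\end{lem}
\begin{proof}
Let $\nu\preceq\lambda$, and let $\tau$ be the top of its runner $S_{r+1}$. Put $u'=\tau$ if $\tau\ge u$, and $u'=\tau+p$ otherwise. Both $u'$ and $u'-1$ lie in $I_l$. By \eqref{eq.window}, one of $S_r+1$ and $S_{r+1}$ contains the other. So these two runners satisfy (A) before and after the interchange. All other inequalities in (A) and (B), and the order of the arrows in each sequence, are unaffected.

Put $d=|l_r-l_{r+1}|$. The lattices $\bigwedge^dV$ and $\bigwedge^dV^*$ are tilting; see \cite[4.9]{AJ} for $\Sp_n$. Tensor with them and project so that $d$ beads pass from one of the two runners to the other. This gives adjoint functors which interchange $\nabla(\nu)$ and $\nabla(\nu')$. The unit and counit are nonzero modulo $p$ on these lattices, hence invertible on them, and hence invertible on all tilting lattices.
\end{proof}

\begin{lem}\label{lem.merge}
Let $\nu$ be admissible and assume one of the following.
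\begin{enumerate}[{\rm(a)}]
\item $r$ is ordinary, $l_r=l_{r+1}=l$ and $\tau_{r+1}=\tau_r+p+1$.
\item $G=\Sp_n$, $r=0$, $l_1=l$, $\tau_0=lp/2$ and $\tau_1=\tau_0+1$.
\end{enumerate}
Then $F_r\chi(\nu)=\chi(\nu')$ with $\nu'$ admissible, and the runners involved in $F_r$ are the same for all weights in $\Lambda(\nu')$.
\end{lem}
\begin{proof}
In inequalities with other runners we may treat $r,r+1$, or $-1,0,1$ in case (b), as a single residue. Then two runners $[\beta,\tau]$ and $[\beta+p,\tau+p]$ of length $l$ are replaced by their union and their intersection. In case (b) one more copy of the union is present before and after.

A runner $S_{r'}$ which is not involved satisfies
\begin{align*}
&\tau_{r'}<\tau+p\text{ and }\beta_{r'}>\beta&&\text{if }l_{r'}<l,\\
&\tau-p<\tau_{r'}<\tau+2p&&\text{if }l_{r'}=l,\\
&\tau_{r'}>\tau\text{ and }\beta_{r'}<\beta+p&&\text{if }l_{r'}>l.
\end{align*}
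These inequalities give (A) between $S_{r'}$ and the new runners. They also show that the tops differ by less than $p$ when the lengths are equal. This persists under moves, so no move pairs $S_{r'}$ with a new runner.

For $\Sp_n$ we must also compare the new runners with their negatives. Their common midpoint $c$ is $0$ in case (b). In case (a) we have $|c|<p$, by (B) for $r$ and $-r-1$. This gives (A) and (B). A move between a new runner and its negative needs $|c|>p/2$ and $(l\pm1)p/2\in S$. The first condition means that the sequence of level $l$ of $\nu$ has a tail. Then $l$ is even or $l>l_0$, which excludes the second condition.
\end{proof}

For $\Sp_n$ we need two self-adjoint functors which carry a bead to the opposite runner. Both will be denoted by $\sigma$. The first is $F_{(p-1)/2}$. The second comes from the next lemma, which is modelled on the relations in categorified quantum symmetric pairs \cite{BSWW}; see also \cite{BSW}.

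\begin{lem}\label{lem.sigma}
Let $G=\Sp_n$. Fix the lengths of the runners and put $d=l_1-l_0$. On lattices all of whose constituents satisfy $S_0+1\subseteq S$ we have $F_0E_0\cong\id^{\oplus d}\oplus\sigma$. The functor $\sigma$ is self-adjoint. The character $\sigma\chi(\nu)$ is the sum over all ways of shifting a bead $w\pm1$ to a non-bead $w\mp1$, where $w\notin S$ is a positive multiple of $p$.
\end{lem}
\begin{proof}
Composing the unit and the counit with $\Omega^i$, $0\le i<d$, gives natural maps $\id^{\oplus d}\to F_0E_0\to\id^{\oplus d}$. Let $U$ be the set of the $d$ beads $u\equiv-1$ of $\nu$ with $u+1\notin S$, and let $\nu_u$ be the result of shifting $u$. The entries of the composite are partial traces. So, up to sign, it acts on the constituent $\nu$ by the matrix $\big(\sum_{u\in U}(u+c)^{i+j}m_u\big)_{i,j}$. Here $c$ is a constant and, by Weyl's dimension formula,
$$m_u=\frac{\dim\nabla(\nu_u)}{\dim\nabla(\nu)}=\prod_{v\in S\setminus\{\pm u\}}\frac{u+1-v}{u-v}.$$
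The non-units in the numerator come from $v\in S_0$. They cancel against the factors of the beads $v-1$ in the denominator. So $m_u$ is a unit times $\prod_{v\in U\setminus\{u\}}(u-v)^{-1}$. Hence the determinant $\prod_um_u\prod_{u<v}(u-v)^2$ is a unit, and $\id^{\oplus d}$ splits off.

Over $\KK$ the complement $\sigma$ is the part of $F_0E_0$ which changes the highest weight. This gives its character. It also shows that the idempotent defining $\sigma$ is its own mate.
\end{proof}

\section{The arc algebras}\label{s.arc}
Fix a class $\Xi$ and $\pi=lp$. Let $\mc H$ be the diagrammatic Hecke category \cite{EW} of $W$ over $\OO$. We take the polynomial ring $\OO[y_1,\ldots,y_N]$ and the simple roots $\alpha_{s_i}=y_i-y_{i+1}$ and $\alpha_{s_0}=-y_1-y_2$. We evaluate polynomials at $\xi\in\Xi$ by putting $y_i=\pi$ if $\xi_i=\land$ and $y_i=0$ otherwise; in type $D$ we subtract $\pi/2$ from both values. Then $\alpha_s(\xi^\mp)=\pm\pi$, and $\alpha_s(\xi)=0$ if $s$ fixes $\xi$.

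The \emph{antispherical category} $\mc A_\Xi(\pi)$ is obtained from $\mc H$ as follows. Forget the grading, evaluate the polynomials on the far left at $\xi_0$, kill the words which begin with a simple reflection in $P$, and add direct sums and summands. Its indecomposable objects $B_\xi$ are labelled by $\Xi$. For an ideal $\Xi'$ of $\Xi$, the $B_\xi$ with $\xi\in\Xi'$ generate a full subcategory $\mc A_{\Xi'}(\pi)$.

The algebra $K_\Xi=k\ot\End(\bigoplus_\xi B_\xi)$ is graded and does not depend on $\pi$. We call it the \emph{arc algebra} of $\Xi$. Its identification with Khovanov's diagram algebra is given in \cite{BDHS} for type $A$ and in \cite{Mi} for type $D$. Our proofs do not use that identification. They use the following two results.

\begin{enumerate}[(H1)]
\item (Libedinsky and Williamson \cite{LW}.) The antispherical double leaves form bases of the Hom spaces between words in $\mc A_\Xi(\pi)$. Over $\KK$ the category is split semisimple. Its simple objects are labelled by $\Xi$, polynomials act on them by evaluation, and $s$ acts on their classes by $\theta_s$.
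\item (Bowman, De Visscher, Hazi and Norton \cite[Thm~A]{BDHN}.) In every characteristic, $K_\Xi$ is a standard Koszul quasihereditary algebra for the order opposite to $\preceq$. The graded multiplicity of the standard module $\xi$ in the projective module $\eta$ is the antispherical Kazhdan-Lusztig polynomial $d_{\eta\xi}$.
\end{enumerate}

The $d_{\eta\xi}$ are the monomials given by oriented cap or cap-curl diagrams in \cite{CdV} and \cite[Sect~2]{T2}. As there, let $(p_{\eta\xi})$ be the inverse of the matrix $(d_{\eta\xi}(-q))$, and put $e_{\eta\xi}=d_{\xi^\dagger\eta^\dagger}$ and $r_{\eta\xi}=p_{\xi^\dagger\eta^\dagger}$. A superscript $i$ denotes the coefficient of $q^i$. By (H2), the projective module $\xi$ occurs $p^i_{\eta\xi}$ times in the $i$-th term of the minimal projective resolution of the standard module $\eta$.

The following criterion is a relative version of the argument in \cite[Sect~5]{RW1}. We write $\boxtimes$ for the tensor product of linear categories, with sums and summands added.

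\begin{prop}\label{prop.recog}
Consider a highest weight category over $\OO$ with poset $\Xi\times\Gamma$ and tilting category $\mc T$. Let $\mc T_\Gamma$ be the tilting category of the ideal $\{\xi_0\}\times\Gamma$. Suppose that $\mc H$ acts on the right on the objects with a standard or costandard filtration, so that
\begin{enumerate}[{\rm(1)}]
\item each $s$ acts by an exact functor $\Theta_s$ which preserves both kinds of filtration and acts on their sections by $\theta_s\ot1$;
\item polynomials act by evaluation at $\xi_0$ on the objects which belong to $\{\xi_0\}\times\Gamma$.
\end{enumerate}
Then the action gives an equivalence $\mc A_\Xi(\pi)\boxtimes\mc T_\Gamma\simeq\mc T$ which respects the labels. The same holds over $k$, with $k\ot\mc A_\Xi(\pi)$.
\end{prop}
\begin{proof}
Write $Xw$ for the action of a word $w$ on $X$. The functor $(w,X)\mapsto Xw$ is well defined by (1) and (2). Let $w_\xi$ be a reduced word for the minimal coset representative of $\xi$. Any two such words differ by commutations, so they are isomorphic in $\mc H$. The highest section of $T(\xi_0,\gamma)w_\xi$ is $(\xi,\gamma)$. So it suffices to prove full faithfulness. By adjunction we need only show that
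$$\Hom(w,\emptyset)\ot\Hom(X,Y)\to\Hom(Xw,Y)$$
is bijective for $X,Y\in\mc T_\Gamma$. By exactness we may take $X=\Delta(\xi_0,\gamma)$ and $Y=\nabla(\xi_0,\gamma')$. Both sides vanish unless $\gamma=\gamma'$, and then they have the same rank by (H1). It remains to prove surjectivity. We drop $\gamma$ from the notation.

Let $g_\xi$ generate the rank one module $\Hom(Xw_\xi,\nabla(\xi))$. We show by induction on the length of $w$ that every map $Xw\to\nabla(\xi)$ is $g_\xi f$ for a morphism $f$ of $\mc H$. This is clear for the empty word. Let $w=vs$ and $\Theta=\Theta_s$. We may assume that $s$ moves $\xi$ and that $w_{\xi^+}=w_{\xi^-}s$. By adjunction we must write every map $Xv\to\Theta\nabla(\xi)$ as $(\Theta g_\xi)f$.

Let $q:\Theta\nabla(\xi^-)\to\nabla(\xi^+)$ be the projection onto the top section. Its mate $\nabla(\xi^-)\to\Theta\nabla(\xi^+)$ and the unit $\nabla(\xi^-)\to\Theta\nabla(\xi^-)$ are nonzero modulo $p$. So both are inclusions of the bottom section, and we may take $g_{\xi^+}=q\circ\Theta g_{\xi^-}$. Applying the induction hypothesis to the two sections of $\Theta\nabla(\xi^-)$ settles the case $\xi=\xi^-$.

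The comultiplication followed by $\Theta q$ is a map $\Theta\nabla(\xi^-)\to\Theta\nabla(\xi^+)$. Composing it with the unit gives the mate of $q$, and composing it with the counit gives $q$. So it is an isomorphism. This settles the case $\xi=\xi^+$.
\end{proof}

Label the highest weight category ${\rm mod}(K_{\Xi^\dagger})$ by $\Xi$, using $\dagger$. For $\eta\in\Xi$, let $K(\eta)$ be the quotient of $K_{\Xi^\dagger}$ whose modules are those with composition factors labelled by sequences $\preceq\eta$. This is the \emph{truncated arc algebra} of $\eta$.

\begin{cor}\label{cor.ringel}
The category of tilting $K(\eta)$-modules is $k\ot\mc A_{\preceq\eta}(\pi)$.
\end{cor}
\begin{proof}
The action of $\mc H$ on the projective $K_{\Xi^\dagger}$-modules extends to an action on all modules by exact self-adjoint functors. By the construction of light leaves it acts on standard modules as in (1). It commutes with the duality given by flipping diagrams, so (1) also holds for costandard modules. Polynomials of positive degree kill the simple modules, which gives (2). Now apply Proposition~\ref{prop.recog} over $k$ with $\Gamma$ a point, and truncate.
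\end{proof}

\section{The equivalence}\label{s.equiv}
In the next two propositions $\lambda$ is admissible and $l$ is fixed. We put $\pi=lp$ and $z=lp/2$, and $\Xi$ is the class of $\eta^l$. We write $\Gamma$ for the product of the factors of $\Lambda(\lambda)$ of levels other than $l$.

For $\Sp_n$ let $C$ be the Casimir operator, which acts on a constituent $\nu$ by $\|\nu+\rho\|^2$ plus a constant. A move of level $l$ lowers this value by $2h\pi$, or by $h\pi$ if $b=-a$. Since $h\equiv a-b\not\equiv0$, the change is always $\pi$ times a unit.

In the next proof we write the generators of $\mc H$ as composites $EF$, as in \cite{MSV} and \cite{RW1}. The action factors through the Temperley-Lieb quotient of \cite{E}.

\begin{prop}\label{prop.action}
Assume that $\eta^l$ is the largest element of $\Xi$ and has no tail. For $\Sp_n$ assume also that $\tau_0<z+p$. Then $\mc T_{\Lambda(\lambda)}\simeq\mc A_\Xi(\pi)\boxtimes\mc T_\Gamma$.
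\end{prop}
\begin{proof}
We construct an action as in Proposition~\ref{prop.recog}. We may assume that $|\Xi|>1$. After sliding, the arrows of $\eta^l$ occupy consecutive positions and, for $\Sp_n$, the smallest positive distance is $1/2$ or $1$.

\emph{Step 1: the functors.} For each simple reflection $s$ we define biadjoint functors $F_s$ and $E_s$ with
$$F_s\chi(\nu^\pm)=\chi(\nu'),\qquad E_s\chi(\nu')=\chi(\nu^+)+\chi(\nu^-),$$
and $F_s\chi(\nu)=0$ if $s$ fixes $\nu$. If $s$ swaps arrows at $u$ and $u+1$, neither of which is the extra arrow, we take $F_s=F_u$.

Let $G=\Sp_n$ and $z\notin S$. Let $\sigma$ be $F_{(p-1)/2}$ if $l$ is odd, and the functor of Lemma~\ref{lem.sigma} if $l$ is even. That lemma applies because $\tau_0\le z-p$. In both cases $\sigma$ reverses the first arrow, and we put $F_{s_0}=F_{s_1}\sigma$.

Let $G=\Sp_n$ and $z\in S$. Then $\tau_0=z$, and $F_0$ shifts the bead $z$ to whichever of $z\pm1$ is empty. So $F_0\chi(\nu)=\chi(\nu')$ for all $\nu$, and the fibres of $\nu\mapsto\nu'$ are the pairs $\{\nu^\pm\}$ for $s_0$ and for $s_1$. The two kinds of $\nu'$ are distinguished by the parity of the number of remaining $\land$'s. The $\nu'$ are admissible by Lemma~\ref{lem.merge}. They have no bead at $z$, so their moves preserve this parity. Hence $F_0$ splits as $F_{s_0}\oplus F_{s_1}$.

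Put $\Theta_s=E_sF_s$. Below we define the generating morphisms over $\KK$ and show that they are integral on tilting lattices. They are then also integral on lattices with a Weyl or good filtration, since these are pure sublattices or quotients of tilting lattices.

\emph{Step 2: one colour.} We drop the subscript $s$. Let $\iota:\id\to FE$ and $\epsilon:EF\to\id$ be the unit and counit for $E\dashv F$. Over $\KK$ we have $E=E^+\oplus E^-$, where $E^\pm$ is an equivalence taking $\nu'$ to $\nu^\pm$. So the components $\iota^\pm$ and $\epsilon^\pm$ are invertible on the weights where they are nonzero. The formulas
\begin{equation}\label{eq.adj}
\epsilon'=\pi^{-1}\big((\iota^-)^{-1}-(\iota^+)^{-1}\big),\qquad
\iota'=\pi\big((\epsilon^-)^{-1}-(\epsilon^+)^{-1}\big)
\end{equation}
define an adjunction $F\dashv E$ over $\KK$. We show that it is integral.

The ring $B$ acts naturally on $E$, by $b^\pm$ on $E^\pm$. For $\GL_n$ this action comes from $\Omega$, and for $\Sp_n$ from $C_{EM}-E(C_M)$. In the subquotient of Lemma~\ref{lem.cover}, the lattice $E\nabla(\nu')$ agrees with the tilting lattice $\Theta T(\nu^-)$. So $\End(E\nabla(\nu'))=B$. Since $FE\nabla(\nu')\cong\nabla(\nu')^{\oplus2}$, adjunction shows that the natural map $B\ot M\to FEM$ is bijective for $M=\nabla(\nu')$. Hence it is bijective for all $M$ filtered by such lattices.

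Under this bijection $\epsilon'$ is the form $b\mapsto(b^--b^+)/\pi$, so $\epsilon'$ is integral. It therefore differs from the counit of a given integral adjunction $F\dashv E$ by an endomorphism of $E$. The form generates the $B$-module $\Hom_\OO(B,\OO)$, so this endomorphism is invertible on each $E\nabla(\nu')$. Thus $\iota'$ is integral as well.

The two adjunctions make $\Theta$ a Frobenius algebra object. By \eqref{eq.adj} we have $\epsilon'\iota=0$, which is the needle relation, and the barbell $\epsilon\iota'$ acts on a constituent $\nu$ by $\alpha_s(\nu)$.

We let polynomials act on constituents by evaluation. In type $D$ this action is integral, because the roots span the $y_i$. For $\GL_n$, the Capelli elements show that the coefficients of $\prod_{u\in S}(T-u)$ act integrally. By Hensel's lemma, so does the sum of the beads on any one runner. For the runner of the $i$-th arrow this sum is $y_i$ plus a constant.

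Over $\KK$ we have $\Theta\nabla(\nu)=\nabla(\nu)\oplus\nabla(\nu s)$ when $s$ moves $\nu$. The map $\iota'\epsilon$ acts on these summands by $\alpha_s(\nu)$ and $0$. This gives the polynomial forcing relation.

\emph{Step 3: adjacent colours.} Let $st$ have order $3$. We send the $6$-valent vertex to zero. A trivalent vertex and a dot give maps $i:\Theta_s\to\Theta_s\Theta_t\Theta_s$ and $j:\Theta_s\Theta_t\Theta_s\to\Theta_s$. The one-colour relations give $ji=\partial_s(\alpha_t)=-1$. Since $\theta_s\theta_t\theta_s=\theta_s$, the map $i$ is an isomorphism. So the Jones-Wenzl idempotent $1+ij$ vanishes. Therefore both sides of every relation which contains a $6$-valent vertex are zero.

\emph{Step 4: commuting colours.} We have $\Theta_{s_0}\Theta_{s_1}=0=\Theta_{s_1}\Theta_{s_0}$. So we send the crossing of $s_0$ and $s_1$ to zero, and its relations hold trivially.

For any other commuting pair $s,t$, the functors $F_s$ and $F_t$ are summands of composites of functors $F_r$, and the residues used for $s$ are distant from those used for $t$. Order the simple reflections. For $s<t$, Lemma~\ref{lem.flip} gives an isomorphism $F_sF_t\to F_tF_s$, and for $s>t$ we use the inverse. Taking mates for the adjunctions $E\dashv F$ gives isomorphisms which commute each of $E_s,F_s$ past each of $E_t,F_t$. The four together define the crossing $\Theta_s\Theta_t\to\Theta_t\Theta_s$. This construction is integral for the composites of the $F_r$. It restricts to our summands, because these are determined over $\KK$ by their effect on weights.

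By construction the two crossings of $s$ and $t$ are mutually inverse, and the crossings satisfy the braid relation. Moreover $\iota$ and $\epsilon$ of either colour slide through the commutation isomorphisms. These isomorphisms respect the decompositions $E=E^+\oplus E^-$, because $s$ and $t$ act on different arrows. By \eqref{eq.adj}, the maps $\iota'$ and $\epsilon'$ slide through them as well. Thus dots, trivalent vertices, cups and caps all slide through the crossings. This gives the remaining relations of \cite{EW}, including rotation invariance.
\end{proof}

Now suppose that $G=\Sp_n$ and that $\eta^l$ has a tail. For $j\ge1$ let $\Xi_j\subseteq\Xi$ consist of the sequences with at most one $\land$ in the tail and none beyond the $j$-th arrow of the tail. It is an ideal with a largest element. So $\Lambda_j=\Xi_j\times\Gamma$ is of the form $\Lambda(\mu)$ with $\mu$ admissible, by Lemma~\ref{lem.product}.

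\begin{prop}\label{prop.tail}
Suppose that the tail has more than $j$ arrows. An equivalence $\mc T_{\Lambda_j}\simeq\mc A_{\Xi_j}(\pi)\boxtimes\mc T_\Gamma$ which respects the labels extends to such an equivalence for $\Lambda_{j+1}$.
\end{prop}
\begin{proof}
Let $s$ swap the arrows $j$ and $j+1$ of the tail. The weights $\nu^-$ for $s$ form a coideal $\Lambda^-$ of $\Lambda_j$, and the weights $\nu^+$ form $\Lambda_{j+1}\setminus\Lambda_j$.

\emph{Step 1: a functor.} On lattices with constituents in $\Lambda_j$ we construct a functor $\Theta$ which acts on characters by $\theta_s$. We also construct natural maps $\iota:\id\to\Theta$ and $\epsilon:\Theta\to\id$ which are nonzero modulo $p$ on every $\nabla(\nu^-)$ and on every $\Delta(\nu^-)$, respectively.

Slide the last arrow of the largest weight of $\Lambda_{j+1}$ inwards as far as Lemma~\ref{lem.slide} allows, say to $u=z+x$. There are two cases.

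Suppose first that $r=u-1$ is ordinary, so that there is an arrow at $u-1$. A weight in $\Lambda_{j+1}$ has at most one $\land$ at the distances $x-1$, $x$, $p-x$ and $p-x+1$. By \eqref{eq.top}, $F_r\chi(\nu)$ is a single $\chi(\nu')$ if there is such a $\land$, and zero otherwise. The $\nu'$ which come from the first two distances and those which come from the last two have different runners $S_r,S_{r+1}$. By Lemma~\ref{lem.merge} they generate disjoint saturated sets. Let $F$ be the summand of $F_r$ for the first two distances, and let $E$ be its adjoint. We take $\Theta=EF$, with a unit $\iota$ and a counit $\epsilon$.

Otherwise the two arrows lie at the distances $(p\pm h)/2$, where $h=1$ for $l$ even and $h=2$ for $l$ odd. For $l$ even let $\sigma=F_{(p-1)/2}$. For $l$ odd let $\sigma$ be the functor of Lemma~\ref{lem.sigma}, which applies by \eqref{eq.top} because $l_0\le l-2$. The weight $\nu^+$ arises from $\nu^-$ by raising two consecutive beads of one runner by $h$, and $\sigma$ raises or lowers one of these two beads. Thus $\sigma^2$ acts on characters by $2\theta_s$. We will split it into two halves.

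Over $k$ put $M=\Hom_G(\Delta(\nu^+),\nabla(\nu^-)\ot V^{\ot2h})$. The partition $\nu^+$ has $2h$ more boxes than $\nu^-$, so the contractions kill $M$. The flips and the $\Omega$'s therefore make $M$ a module for the degenerate affine Hecke algebra. Its formal character is $2[i,i]$ if $h=1$, and $4[i,i,i',i']+2[i,i',i,i']$ with $i'=i+1$ if $h=2$.

We use three standard facts about such characters \cite[Ch~4, 5, 9]{Kl}. The multiplicities of $[i,i]$ and $[i,i,i',i']$ are divisible by $2$ and $4$, respectively. The multiplicities satisfy the Serre relation $2[i,i',i,i']=[i,i,i',i']+[i',i,i,i']$. An irreducible module is determined by its character. It follows that $M$ is irreducible and independent of $\nu$.

The part of $M$ which comes from $\sigma^2$ is the two-dimensional generalised weight space for $[i,i]$ or $[i,i',i,i']$. So the natural endomorphisms of $\sigma^2$ induce all its endomorphisms. Choose one which acts, for all $\nu$, as an idempotent of rank one. Let $\Theta$ be the summand of $\sigma^2$ on which its eigenvalues are congruent to $1$.

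In both $\Theta T(\nu^-)$ and its complement, $\nu^+$ occurs once. By Lemma~\ref{lem.cover}, $\nu^-$ also occurs once in each. So $\Theta$ acts by $\theta_s$. In the subquotient of that lemma we have $\sigma^2\nabla(\nu^-)=T(\nu^+)^{\oplus2}$, whose endomorphism ring is the ring of $2\times2$ matrices over the local ring $B$. Hence the natural endomorphisms also act irreducibly on $k\ot\Hom(\nabla(\nu^-),\sigma^2\nabla(\nu^-))$. The unit $\id\to\sigma^2$ gives a nonzero element of this space, so natural maps span it. As $k$ is infinite, a general natural map $\iota:\id\to\Theta$ works for all $\nu$ at once. We obtain $\epsilon$ dually.

\emph{Step 2: the morphisms.} Let $X$ have a Weyl filtration and $Y$ a good filtration, with constituents in $\Lambda_j$. Let $Q(X,Y)$ be their Hom space in the quotient category with weights $\Lambda^-$. It is a quotient of $\Hom(X,Y)$. We claim that the maps
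\begin{equation}\label{eq.homs}
\begin{aligned}
Q(X,Y)&\to\Hom(X,\Theta Y),&g&\mapsto\iota g,\\
Q(X,Y)&\to\Hom(\Theta X,Y),&g&\mapsto g\epsilon,\\
Q(X,Y)^{\oplus2}&\to\Hom(\Theta X,\Theta Y),&(f,g)&\mapsto\Theta f+\iota g\epsilon
\end{aligned}
\end{equation}
are bijective. By exactness it suffices to take $X=\Delta(\nu^-)$ and $Y=\nabla(\nu^-)$. Then $\iota$ is the inclusion of the section $\nabla(\nu^-)$ and $\epsilon$ is the projection onto the section $\Delta(\nu^-)$. This proves the claim for the first two maps. For the third, let $f:X\to Y$ be the canonical map. The map $\Theta f$ factors through $\Theta T(\nu^-)$, and both factors are bijective on the $\nu^+$-weight space. So $\Theta f$ and $\iota f\epsilon$ form a basis.

From now on let $X,Y\in\mc T_{\Lambda_j}$. By Lemma~\ref{lem.cover}, $\epsilon\iota$ acts on each constituent in $\Lambda^-$ by $\pi$ times a unit. It acts by $0$ on the others. From $C_{\Theta X}-\Theta(C_X)$ we obtain an endomorphism of $\Theta X$ which is $\pi$ on the constituents $\nu^-$ and $0$ on the constituents $\nu^+$. By \eqref{eq.homs} it equals $\iota g\epsilon$ with $g\in Q(X,X)$. This $g$ acts on each constituent by the inverse of the above unit, so it is natural and invertible. We replace $\epsilon$ by $g\epsilon$. Then \eqref{eq.homs} still holds for tilting lattices, and
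\begin{equation}\label{eq.barbell}
\epsilon\iota\text{ acts by $\pi$ on $\Lambda^-$ and by $0$ on }\Lambda_j\setminus\Lambda^-.
\end{equation}

The objects $X$ and $\Theta X$ generate $\mc T_{\Lambda_{j+1}}$ under sums and summands. Their morphisms are given by \eqref{eq.homs}, and all compositions are determined by naturality and \eqref{eq.barbell}.

\emph{Step 3: comparison.} In $\mc A_{\Xi_{j+1}}(\pi)\boxtimes\mc T_\Gamma$ let $\Theta$ be the action of $s$, and let $\iota$ and $\epsilon$ be the two dots. The objects of $\mc A_{\Xi_j}(\pi)$ are summands of words which do not contain $s$. In the relevant double leaves the colour $s$ therefore occurs only as a dot or as a through strand on the far right. So the maps \eqref{eq.homs} are onto, and they are bijective by the ranks given in (H1). Also \eqref{eq.barbell} holds, since $\epsilon\iota=\alpha_s$. Thus the two categories for $j+1$ are built in the same way from the categories for $j$.
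\end{proof}

\begin{thm}\label{thm.main}
Let $G=\Sp_n$ with $p>2$, or $G=\GL_n$. Assume that $\Lambda(\lambda)$ consists of cores or, more generally, that $\lambda$ is admissible.
\begin{enumerate}[{\rm(i)}]
\item Over $\OO$ there is an equivalence $\mc T_{\Lambda(\lambda)}\simeq\boxtimes_l\,\mc A_{\preceq\eta^l}(lp)$.
\item Over $k$ there is an equivalence of highest weight categories
$$\mc C_{\Lambda(\lambda)}\simeq{\rm mod}\Big(\bigotimes_lK(\eta^l)\Big).$$
\end{enumerate}
Both equivalences take the label $\mu$ to its family of sequences $(\xi^l)$.
\end{thm}
\begin{proof}
(i). By Lemma~\ref{lem.adm}, $\lambda$ is admissible. Call $l$ \emph{active} if $\eta^l$ is not minimal in its class. We use induction on $n$ and then on the number of active levels. If no level is active, then $\Lambda(\lambda)=\{\lambda\}$ and there is nothing to prove.

Suppose that $G=\Sp_n$ and that the largest bead lies above all active windows. Then all $\nu\preceq\lambda$ have the same first row. Deleting that row gives cores $\bar\nu$ for $\Sp_{n-2}$ with the same moves. So $\bar\lambda$ is admissible by Lemma~\ref{lem.adm}. It has the same active sequences as $\lambda$, because the moves determine the active windows. Take the $\lambda_1$-weight space for the first factor of the Levi subgroup $\GL_1\times\Sp_{n-2}$. This exact functor sends $\Delta(\nu)$, $\nabla(\nu)$ and the canonical map between them to those for $\bar\nu$; see \cite[Sect~1]{Do} and \cite[II.5.21]{Jan}. So it gives an equivalence $\mc T_{\Lambda(\lambda)}\simeq\mc T_{\Lambda(\bar\lambda)}$, and the induction hypothesis applies.

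Otherwise choose an active $l$. For $\Sp_n$ choose it so that $I_l$ contains the largest bead; then $\tau_0<z+p$. If $\eta^l$ has no tail, replace it by the largest element of its class, using Lemma~\ref{lem.product}, and apply Proposition~\ref{prop.action}.

If $\eta^l$ has a tail, then $\Xi_1$ becomes a whole class when we delete the $\vee$'s after the first arrow of the tail. By (H1) this deletion does not change its antispherical category. The largest element of $\Xi_1$ has no tail. So Proposition~\ref{prop.action} applies to $\Lambda_1$, and we then apply Proposition~\ref{prop.tail} repeatedly.

In both cases restriction to $\Lambda(\lambda)$ gives $\mc T_{\Lambda(\lambda)}\simeq\mc A_{\preceq\eta^l}(lp)\boxtimes\mc T_\Gamma$. The largest weight of $\{\xi_0\}\times\Gamma$ is admissible and has fewer active levels. This completes the induction.

(ii). By (i) and Corollary~\ref{cor.ringel}, the two sides have the same poset and equivalent labelled tilting categories. By Ringel duality these data determine a highest weight category.
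\end{proof}

\section{Tilting and injective resolutions}\label{s.res}
We now work over $k$. Let $\lambda$ be admissible, and let $\mu\preceq\lambda$ have the sequences $\xi^l$ in the windows of $\lambda$. Put
$$p_{\lambda\mu}=\prod_lp_{\eta^l\xi^l},\qquad r_{\lambda\mu}=\prod_lr_{\eta^l\xi^l},\qquad e_{\lambda\mu}=\prod_le_{\eta^l\xi^l}.$$
For $\mu\not\preceq\lambda$ these polynomials are defined to be zero. Let $n(\lambda)$ be the common length of the maximal chains in $\Lambda(\lambda)$.

\begin{thm}\label{thm.res}
Let $\Lambda$ be any finite saturated set of cores and let $\lambda,\mu\in\Lambda$. The minimal tilting resolution
$$\cdots\to T^1(\lambda)\to T^0(\lambda)\to\nabla(\lambda)\to0$$
has $T^i(\lambda)=\bigoplus_{\nu\in\Lambda}T(\nu)^{\oplus p^i_{\lambda\nu}}$. The minimal injective resolution
$$0\to\nabla(\mu)\to I^0(\mu)\to I^1(\mu)\to\cdots$$
in $\mc C_\Lambda$ has $I^i(\mu)=\bigoplus_{\nu\in\Lambda}I_\Lambda(\nu)^{\oplus r^i_{\nu\mu}}$.
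\end{thm}
\begin{proof}
Put $T=\bigoplus_{\nu\preceq\lambda}T(\nu)$. The functor $\Hom_G(T,-)$ takes the first resolution to the minimal projective resolution of a standard module for $\End_G(T)$. By Theorem~\ref{thm.main}(i), this algebra is a tensor product of idempotent truncations of arc algebras. The minimal resolution of the standard module $\eta^l$ involves only projectives labelled by sequences $\preceq\eta^l$, so it survives the truncation. The tensor product of these resolutions has the stated multiplicities, by (H2).

The multiplicity of $I_\Lambda(\nu)$ in $I^i(\mu)$ is
$$\dim\Ext_G^i(L(\nu),\nabla(\mu))=\dim\Ext_G^i(\Delta(\mu),L(\nu)).$$
This is zero unless $\mu\preceq\nu$, and then it can be computed in $\mc C_{\Lambda(\nu)}$. Truncation to an ideal preserves $\Ext$ groups. So Theorem~\ref{thm.main}(ii), the K\"unneth formula and (H2) for the algebras $K_{\Xi^\dagger}$ show that it equals $r^i_{\nu\mu}$.
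\end{proof}

\begin{cor}
For every finite saturated set $\Lambda$ of cores, $\mc C_\Lambda$ has a Kazhdan-Lusztig theory with length function $n$, and
$$\sum_i\dim\Ext_G^i(L(\lambda),L(\mu))\,q^i=\sum_\nu r_{\lambda\nu}r_{\mu\nu}.$$
\end{cor}
\begin{proof}
By the parity property of Kazhdan-Lusztig polynomials, $r^i_{\lambda\mu}=0$ unless $i\equiv n(\lambda)-n(\mu)$ modulo $2$. Now apply \cite[3.3 and Cor~3.6]{CPS}.
\end{proof}

\begin{cor}
If $\lambda$ is admissible, then the basic algebra of $\mc C_{\Lambda(\lambda)}$ and its Ringel dual are standard Koszul, hence Koszul. The multiplicity of $L(\mu)$ in the $i$-th radical layer of $\Delta(\lambda)$ is $e^i_{\lambda\mu}$.
\end{cor}
\begin{proof}
By (H2) and the proof of Theorem~\ref{thm.res}, the standard modules of both algebras have linear resolutions. Both algebras have a duality, so they are Koszul by \cite{ADL}. Over a Koszul algebra, the radical filtration of a graded module with simple head is its grading filtration.
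\end{proof}

\begin{rems}
1.\ The sets $\Lambda$ in \cite[Sect~2, 3]{T2} are saturated, consist of cores and have a largest element. So Theorem~\ref{thm.main} describes all the categories considered there, and Theorem~\ref{thm.res} contains \cite[Thms~1 and 2]{T2}.

2.\ Hooks of length $p$ cannot be allowed in general. Let $G=\GL_p$, let $\alpha$ be the highest root and put $\lambda=p\alpha$. All hook lengths in $\Lambda(\lambda)$ are at most $p$. The weight $0$ is regular, and $\Ext^1_G(L(ws\cdot0),\nabla(w\cdot0))\ne0$ whenever $w\cdot0<ws\cdot0$ are dominant and $s$ is a simple affine reflection \cite[II.7.19]{Jan}. So the length function of any Kazhdan-Lusztig theory on $\Lambda(\lambda)$ agrees modulo $2$, up to a constant, with the length in the affine Weyl group. Translation by $p\alpha$ has even length. However, $\Delta(\alpha)=\mathfrak{sl}_p$ is a nonsplit extension of $L(\alpha)$ by $k$, and its Frobenius twist shows that $\Ext^1_G(L(\lambda),\nabla(0))\ne0$. Thus $\mc C_{\Lambda(\lambda)}$ has no Kazhdan-Lusztig theory.

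3.\ Theorem~\ref{thm.res} holds for all finite saturated sets of cores. We have proved the equivalence of Theorem~\ref{thm.main} only for the sets $\Lambda(\lambda)$, and hence for their saturated subsets. We have not determined what happens for $\Sp_n$ when the longest hook of $\lambda$ has length exactly $p$.
\end{rems}

\end{document}
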